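\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Heggie's law]{Heggie's law for the Newtonian three-body problem:
existence and uniqueness of the watershed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Heggie's law, that hard binaries get harder and soft binaries get
softer, from Newton's equations for three point masses in space. For binaries
with thermal eccentricities in a Maxwellian field of stars, the mean rate of
change of the binding energy has exactly one zero. It is negative below this
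watershed and positive above it, and the watershed exceeds $k_BT/2$. For very
hard binaries the rate stays between two positive constants. No approximation or
statistical hypothesis is made about what happens during an encounter.
\end{abstract}
\maketitle

\section{Introduction}

Binary stars are an important store of energy in a dense star cluster. A passing
star may tighten a binary, loosen it, replace one of its members, or break it
up. A binary is called \emph{hard} when its binding energy $x$ is large compared
with the thermal energy $k_BT=1/\beta$ of the surrounding stars, and \emph{soft}
when it is small. \emph{Heggie's law} asserts that, on average, hard binaries
become harder and soft binaries become softer. The energy that separates the two
behaviours is called the \emph{watershed}. The law is the basis of the accepted
explanation of how binaries heat a globular cluster and halt the collapse of its
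core; see \cite{BT,HHbook}.

Mathematically, this is a statement about the scattering solutions of
\begin{equation}\label{newton}
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{|q_j-q_i|^3},\qquad q_i\in\R^3,\quad i=1,2,3 .
\end{equation}
It goes back to Gurevich and Levin \cite{GL}, and was developed by Heggie
\cite{Heggie} and, numerically, by Hills \cite{Hills}. Heggie used an impulsive
approximation for soft binaries, an adiabatic approximation for distant
encounters, and detailed balance together with a statistical treatment of the
long-lived triple systems formed by hard binaries. Intermediate energies have
been studied by numerical scattering experiments and formulas fitted to them
\cite{HB,HH}. More recent statistical theories of the three-body problem
\cite{SL,GP,Kol} predict the outcome of a strong encounter in considerable
detail, under hypotheses of ergodicity or loss of memory that have not been
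proved for \eqref{newton}.

The rigorous theory of \eqref{newton} is mostly qualitative. Chazy \cite{Chazy}
classified the final motions, and much is known about which past and future
behaviours can be combined \cite{Alekseev,AKN,Moeckel}. However, an encounter may
contain arbitrarily many close approaches, and its outcome depends chaotically on
the incoming data. Near the watershed there is also no small parameter. We know
of no earlier proof of Heggie's law from \eqref{newton}, nor of an argument
showing that the mean energy change has only one change of sign.

Let $D(x)$ be the mean rate of change of the binding energy of a binary with
binding energy $x$. All encounters are counted, including exchanges and
break-ups, and there is no cutoff on the impact parameter (Definition
\ref{def:D}). The stars may have equal masses or belong to finitely many species.
In the latter case $D$ is averaged over the types of binaries in their
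equilibrium proportions. We first show that $D$ is given by an absolutely
convergent integral (Theorem \ref{thm:rate}). We then prove that
\[
0<\liminf_{x\to\infty}D(x)\le\limsup_{x\to\infty}D(x)<\infty
\]
(Theorem \ref{thm:hard}). Our main result, Theorem \ref{thm:main}, is that there
is a number $h_*\in(\frac12,\infty)$, independent of $\beta$, such that
\begin{equation}\label{law}
D(x)<0\quad\text{if }\ \beta x<h_*,\qquad\qquad D(x)>0\quad\text{if }\ \beta x>h_* .
\end{equation}
For equal masses $h_*$ is an absolute constant.

The uniqueness of the watershed comes from a monotonicity formula: the function
$x^{-5/2}e^{\beta x}D(x)$ is strictly increasing. To prove it we pair each
encounter with its time reversal, rescaled so that the two have the same initial
binding energy. The contribution of each pair is then increasing, however
complicated the encounter may be. Detailed balance and scaling are standard tools
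in this subject \cite{Heggie,HH}; the new observation is the monotonicity. To show
that $D$ does become positive, we construct sufficiently many slow encounters
that release a definite amount of energy. For this we use the isosceles problem,
in variables going back to McGehee \cite{McG74} and Devaney \cite{Devaney}.

Section 2 defines the ensemble and the rate $D$, and gives an estimate for a
distant third body. Section 3 proves that the rate exists. Hard binaries are
treated in Section 4, and \eqref{law} is proved in Section 5.

\section{Preliminaries}

\subsection{Notations}
The centre of mass is at rest at the origin. The Jacobi coordinates of the pair
$(1,2)$ are
\[
\rho=q_2-q_1,\qquad r=q_3-\frac{m_1q_1+m_2q_2}{m_1+m_2},\qquad p=\mu\dot\rho,\qquad P=\nu\dot r,
\]
where $\mu=\frac{m_1m_2}{m_1+m_2}$, $k=(m_1+m_2)m_3$ and
$\nu=\frac{k}{m_1+m_2+m_3}$. The binding energy of the pair and the energy of the
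outer motion are
\[
x=\frac{m_1m_2}{|\rho|}-\frac{|p|^2}{2\mu},\qquad \e=\frac{|P|^2}{2\nu}-\frac{k}{|r|}.
\]
The total energy and the total angular momentum,
\[
E=\e-x+W,\qquad J=\ell+L,\qquad\text{where }\ \ell=\rho\times p,\quad L=r\times P,
\]
are conserved. Here
$W(\rho,r)=\frac k{|r|}-\frac{m_1m_3}{|q_3-q_1|}-\frac{m_2m_3}{|q_3-q_2|}$.
Equation \eqref{newton} gives
\begin{equation}\label{jacobi}
\mu\ddot\rho=-m_1m_2\frac{\rho}{|\rho|^3}-\nabla_\rho W,\qquad
\nu\ddot r=-k\frac r{|r|^3}-\nabla_rW,\qquad \dot\e=-\dot r\cdot\nabla_rW .
\end{equation}
Since $W$ vanishes to second order at $\rho=0$ and is homogeneous of degree $-1$,
\begin{equation}\label{W}
|\nabla_\rho^i\nabla_r^jW|\le C|\rho|^{2-i}|r|^{-3-j}\qquad\text{for }|\rho|\le|r|/2,\quad 0\le i,j\le2 .
\end{equation}
Also $|\rho|\le C/x$ and $|\ell|^2\le C/x$ whenever $x>0$. The letters $c,C$
denote positive constants that depend only on the masses and number densities of
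the stars, unless stated otherwise.

\begin{definition}
A solution is \emph{hyperbolic-elliptic} in the future if, in the Jacobi
coordinates of one of the three pairs,
\[
|r(t)|\to\infty,\qquad x(t)\to x_+>0,\qquad \e(t)\to\e_+>0\qquad(t\to+\infty).
\]
The same notion in the past defines $x_-$ and $\e_-$. The solution is
\emph{ionized} if all three mutual distances tend to infinity as $t\to+\infty$,
and we then put $x_+=0$. An \emph{encounter} is a collision-free solution on $\R$,
up to translation of time, which is hyperbolic-elliptic in the past, and
hyperbolic-elliptic or ionized in the future. The incoming and outgoing pairs may
differ.
\end{definition}

For an encounter, $E=\e_--x_-$. If $x_+>0$ then also $E=\e_+-x_+$, and if $x_+=0$
then $E\ge0$.

\subsection{Auxiliary results and assumptions}
We use the following classical facts. For (i) see \cite{KS,Saari}, and for (ii)
see \cite{Chazy,Alekseev}. Both are surveyed in \cite[Chapter 2]{AKN}.

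\begin{lem}\label{lem:classical}
(i) The only singularities of \eqref{newton} are collisions, and the states
leading to a collision form a Lebesgue null set. Binary collisions can be
regularized. If the continued solution has no triple collision on $[0,T]$ and no
collision at $T$, then its positions on $[0,T]$ and its state at $T$ depend
continuously on the initial state.

(ii) A collision-free solution with $E>0$ is hyperbolic-elliptic or ionized in the
future. Almost every solution with $E<0$ that is hyperbolic-elliptic in the past is
hyperbolic-elliptic in the future.
\end{lem}

Thus almost every solution in which a star comes from infinity towards a binary is
an encounter. We work with the usual thermal ensemble.

\begin{assum}\label{assum}
There are finitely many species of stars, each with a positive mass and a positive
uniform number density. The velocities of the single stars, and of the centres of
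mass of the binaries, are Maxwellian with the same inverse temperature $\beta$. For
an ordered pair of species with number densities $n_1,n_2$, the internal variables
of the binaries have the distribution
\[
n_1n_2\,\mu^{-3/2}\varphi(x)\ud\rho\ud p ,
\]
where $\varphi\ge0$ is arbitrary and is the same for all pairs.
\end{assum}

\begin{rmk}
At given $x$ the binaries have uniform orientation and phase, and the thermal
eccentricity law $2e\ud e$. With several species, their types occur in the
equilibrium proportions $n_1n_2(m_1m_2)^3$. Nothing is assumed about the
distribution of $x$. The $(\rho,p)$-volume of $\{x\ge X\}$ is a finite multiple of
$X^{-3/2}$, so the total number of binaries is $A\int\varphi(x)x^{-5/2}\ud x$ for a
constant $A>0$.
\end{rmk}

On the disjoint union, over ordered triples of species, of the phase spaces of
\eqref{newton}, put
\[
\mathrm d\lambda=n_1n_2n_3(\mu\nu)^{-3/2}\ud\rho\ud p\ud r\ud P .
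\]
Since $\mu\nu=m_1m_2m_3/(m_1+m_2+m_3)$, this measure is invariant under
relabelling of the bodies, as well as under the flow and time reversal. Let
$\Omega$ be the set of encounters. The moment of inertia of an encounter tends to
infinity in both time directions, so we may take its first global minimum as the
origin of time. This identifies the set of states lying on encounters with
$\Omega\times\R$, and the flow with translation. By invariance,
$\lambda=M\otimes\mathrm dt$ on this set for a unique measure $M$ on $\Omega$. In
other words,
\begin{equation}\label{flux}
\lambda(B)=\int_\Omega(\text{time spent in }B)\ud M
\end{equation}
for every measurable set $B$ of such states. The measure $M$ is the Liouville flux
through any cross-section met once by each encounter.

Two symmetries follow from \eqref{flux}.
\begin{itemize}
\item[(R)] Time reversal preserves $M$ on $\{x_+>0\}$ and exchanges $(x_-,\e_-)$
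with $(x_+,\e_+)$.
\item[(S)] The scaling $q(t)\mapsto s^{-1}q(s^{3/2}t)$ multiplies energies by $s$,
phase volume by $s^{-3}$ and durations by $s^{-3/2}$. Hence it multiplies the
$M$-measure of a set by $s^{-3/2}$.
\end{itemize}

Under Assumption \ref{assum}, the relative momentum of a binary and a distant star
has density $(\beta/2\pi\nu)^{3/2}e^{-\beta|P|^2/2\nu}$. The number of encounters
per unit time is therefore
$\frac13(\beta/2\pi)^{3/2}\varphi(x_-)e^{-\beta\e_-}\ud M$. The factor $\frac13$
accounts for the three possible labels of the incoming star.

\begin{definition}\label{def:D}
The \emph{mean hardening rate} is the continuous function $D$ on $(0,\infty)$ such
that, for all $\varphi\in C_c(0,\infty)$,
\begin{equation}\label{defD}
A\int_0^\infty\varphi(x)D(x)x^{-5/2}\ud x
=\frac13\Big(\frac\beta{2\pi}\Big)^{3/2}\int_\Omega\varphi(x_-)\,e^{-\beta\e_-}(x_+-x_-)\ud M .
\end{equation}
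\end{definition}

The next lemma is a version of the classical escape criteria (see \cite{Marchal}).
Regularized collisions of the pair $(1,2)$ are allowed in it.

\begin{lem}\label{lem:far}
There are constants $C_0,C_1$ such that the following holds for $X>0$,
$R\ge C_0/X$ and $\gamma=C_1X^{-2}R^{-3}$.

(i) Suppose that $x\ge X$, $|r|\ge R$, $r\cdot\dot r\ge0$ and $\e>\gamma$ at time
$0$. Then $r\cdot\dot r>0$ for $t>0$, the solution is hyperbolic-elliptic in the
future with bound pair $(1,2)$, and $|\e_+-\e(0)|\le\gamma$.

(ii) Suppose that the solution is hyperbolic-elliptic in the past with bound pair
$(1,2)$, that $x_-\ge X$, and that $|r|\ge R$ on $(-\infty,t]$. Then
\[
x(t)\ge X/2,\qquad |\max(\e(t),0)-\e_-|\le\gamma .
\]
\end{lem}

\begin{proof}
We choose $C_1$ large and then $C_0$ large, so that $3\gamma+k/R\le X/4$. By
\eqref{W}, the conditions $x\ge X/2$ and $|r|\ge R$ imply
\[
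|W|\le\gamma,\qquad |\nabla_rW|\le CX^{-2}|r|^{-4}\le \tfrac12k|r|^{-2}.
\]
Consider a compact time interval on which these two conditions hold and $\e\ge0$.
There $\nu|\dot r|^2\ge2k/|r|$, so the curve $r$ has curvature at most
$|\ddot r|/|\dot r|^2\le3/(4|r|)$. In terms of its arclength $s$,
\begin{equation}\label{convex}
(|r|^2)_{ss}=2+2r\cdot r_{ss}\ge\tfrac12 .
\end{equation}
Hence $|r|^2\ge R^2+(s-s_0)^2/4$, where $s_0$ minimizes $|r|$ on the interval. By
\eqref{jacobi},
\begin{equation}\label{osc}
\int|\dot\e|\ud t\le CX^{-2}\int_\R\big(R^2+s^2/4\big)^{-2}\ud s\le\gamma .
\end{equation}

In case (i), as long as the three conditions hold, \eqref{convex} shows that $|r|$
increases. Moreover \eqref{osc} and conservation of $E$ give
$\e\ge\e(0)-\gamma>0$ and $x\ge X-3\gamma$. The conditions therefore hold for all
$t\ge0$. The speed $|\dot r|$ is bounded below, so $|r|\to\infty$, and $\e$
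converges by \eqref{osc}. This proves (i).

In case (ii), suppose first that $x\ge X/2$ on $(-\infty,t]$. If $\e$ has no zero
there, the bound on $\e(t)$ is \eqref{osc}. Otherwise, apply \eqref{osc} before the
first zero and, if $\e(t)>0$, after the last one. Both $\e_-$ and $\max(\e(t),0)$
then lie in $[0,\gamma]$, so the bound holds again. Since $\e\ge-k/R$, we obtain
\[
x(t)=x_-+\e(t)-\e_-+W\ge X-2\gamma-k/R\ge 3X/4 .
\]
By continuity, $x$ cannot reach $X/2$ while $|r|\ge R$.
\end{proof}

Apply (i) at a late time and use Lemma \ref{lem:classical}(i). It follows that the
states that are hyperbolic-elliptic in the future with a given bound pair form an
open set, on which $\e_+$ is continuous.

\section{Existence of the mean hardening rate}

To an encounter we attach the scale-invariant quantities
\[
u=E/x_-\in(-1,\infty),\qquad \xi=x_+/x_-\in[0,\infty).
\]
Then $\e_-=(1+u)x_-$. Conservation of energy gives
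\begin{equation}\label{constraint}
1-\xi\le\min(1,1+u);\qquad\text{in particular }u\ge0\text{ if }\xi=0 .
\end{equation}

\begin{thm}\label{thm:rate}
The image of $M|_{\{\xi\ne1\}}$ under $(x_-,u,\xi)$ is
$x^{-5/2}\ud x\otimes Q$, where $Q$ is a $\sigma$-finite measure independent of
$\beta$. For all $\eta>0$,
\begin{align}
Q\{1+u\le\eta,\ |\xi-1|\ge\tau\}&\le C\eta(1+\eta)\,\tau^{-2/3}&&(0<\tau\le1),\label{small}\\
Q\{1+u\le\eta,\ \xi\ge K\}&\le C\eta(1+\eta)^{3/2}K^{-3/2}&&(K\ge2).\label{large}
\end{align}
The right-hand side of \eqref{defD} converges absolutely. With $h=\beta x$ and
$\kappa=(2\pi)^{-3/2}/(3A)$,
\begin{equation}\label{formula}
D(x)=\kappa\beta^{1/2}\,h\int(\xi-1)\,e^{-h(1+u)}\ud Q .
\end{equation}
This function is real analytic and satisfies $|D(x)|\le C\beta^{1/2}(1+h^{-3/2})$.
\end{thm}

\begin{proof}
We first bound the flux of encounters with small angular momentum. We claim that
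\begin{equation}\label{Jflux}
M\{x_-\ge1,\ \e_-\le\eta,\ |J|\le s\}\le C\eta\min(s^2,s^3).
\end{equation}
We may take the incoming pair to be $(1,2)$. Consider those encounters in this set
that reach the sphere $|r|=R$, where $R\ge C_0$. They increase to the whole set as
$R\to\infty$. By Lemma \ref{lem:far}(ii), at the first time on the sphere,
\[
x\ge\tfrac12,\qquad -k/R\le\e\le\eta+C_1R^{-3},\qquad|\ell+L|\le s .
\]
Apply \eqref{flux} to the region swept out by these states in unit time. It shows
that the measure of these encounters is at most the inward Liouville flux through
this part of the sphere.

Put $\omega=r/|r|$ and $P_r=P\cdot\omega$. Then
$\mathrm dr\ud P=\mathrm d|r|\ud P_r\ud\omega\ud^2L$ with $L\in\omega^\perp$, and
$\nu^{-1}|P_r|\ud P_r=\mathrm d\e$. So the inward flux is a constant multiple of
\begin{equation}\label{fluxform}
\mathrm d\e\ud\omega\ud^2L\ud\rho\ud p .
\end{equation}
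The image of $\mathrm d\omega\ud^2L$ under $(\omega,L)\mapsto L\in\R^3$ is
rotation invariant and gives mass $4\pi^2s^2$ to the ball of radius $s$. Its
density is therefore $2\pi/|L|$. We use the same coordinates for $(\rho,p)$. On
$\{x\ge\frac12\}$ the radial position and momentum lie in a fixed set of finite
area, so $\ell$ has density at most $C|\ell|^{-1}\mathbf 1_{|\ell|\le C}$. The
convolution of these two densities is at most $C/(1+|J|)$. Integrating over
$|J|\le s$ and letting $R\to\infty$ proves \eqref{Jflux}.

Next we show that an encounter which changes the binding energy cannot have large
angular momentum. For $0<\tau\le1$,
\begin{equation}\label{Jbound}
|x_+-x_-|\ge\tau x_-\quad\Longrightarrow\quad |J|^2\le C\tau^{-2/3}\,\frac{x_-+\e_-}{x_-^2}.
\end{equation}
Use Lemma \ref{lem:far}(ii) with $X=x_-$ and $R=C_2\tau^{-1/3}/x_-$, where
$C_2\ge C_0$ is so large that $\gamma<\tau x_-$. If $|r|>R$ for all time, then the
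incoming pair stays bounded. It is then also the outgoing pair, and
$|x_+-x_-|=|\e_+-\e_-|\le\gamma$, contrary to the hypothesis. So there is a first
time at which $|r|=R$. At that time $|\ell|^2\le C/x_-$ and
\[
|L|^2\le2\nu R^2(\e+k/R)\le CR^2(\e_-+x_-),
\]
which proves \eqref{Jbound}.

Now restrict to $1\le x_-<2$ and $1+u\le\eta$, so that $\e_-\le2\eta$. If
$|\xi-1|\ge\tau$, then $|J|^2\le C\tau^{-2/3}(1+\eta)$. If $\xi\ge K\ge2$, apply
\eqref{Jbound} with $\tau=\frac12$ to the reversed encounter. Since
$\e_+\le\e_-+x_+$, it gives $|J|^2\le C(1+\eta)/K$. By \eqref{Jflux}, the
$M$-measures of these two sets are bounded by the right-hand sides of
\eqref{small} and \eqref{large}.

For a Borel set $B\subset\{\xi\ne1\}$ define
$Q(B)=\frac32M\{x_-\ge1,\ (u,\xi)\in B\}$. By (S),
\[
M\{x_-\ge x,\ (u,\xi)\in B\}=\tfrac23x^{-3/2}Q(B),
\]
and $Q(B)$ is a fixed multiple of $M\{1\le x_-<2,\ (u,\xi)\in B\}$. This gives
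\eqref{small}, \eqref{large} and the product structure.

Integrating \eqref{small} and \eqref{large} in $\tau$ and $K$ yields
\[
\int_{\{1+u\le\eta\}}|\xi-1|\ud Q\le C\eta(1+\eta)^{3/2}.
\]
For any $f\ge0$ we have
\begin{equation}\label{laplace}
h\int f\,e^{-h(1+u)}\ud Q=h^2\int_0^\infty e^{-h\eta}\Big(\int_{\{1+u\le\eta\}}f\ud Q\Big)\ud\eta .
\end{equation}
With $f=|\xi-1|$ this is at most $C(1+h^{-3/2})$. Fubini's theorem now gives the
absolute convergence in \eqref{defD} and the formula \eqref{formula}. The integral
in \eqref{formula} is a Laplace transform that converges for all $h>0$, so it is
analytic.
\end{proof}

\begin{rmk}
In terms of the incoming velocity $V$ and the impact vector $b$, one has
$\e=\nu|V|^2/2$ and $|L|=\nu|V||b|$. Thus \eqref{fluxform} is the familiar rate
$|V|\ud^3V\ud^2b$, up to a constant factor, times the measure on binaries. Apply
Lemma \ref{lem:far}(i) backwards in time. For $x,\e$ in a compact subset of
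$(0,\infty)$ and large $R$, every inward state on the sphere is the first crossing
of a solution coming from infinity, and $x_-,\e_-$ differ from $x,\e$ by
$O(R^{-3})$. So $M$ is the measure sampled in scattering experiments such as
\cite{HB,HH}.
\end{rmk}

\section{The hardening rate of hard binaries}

\begin{thm}\label{thm:hard}
There are constants $c,C,h_0>0$ such that
$c\beta^{1/2}\le D(x)\le C\beta^{1/2}$ whenever $\beta x\ge h_0$.
\end{thm}

\begin{proof}
The upper bound is contained in Theorem \ref{thm:rate}. For the lower bound we need
the following fact, which is proved in the rest of this section.

\begin{lem}\label{lem:gain}
There are $c_0,\eta_0>0$ such that
$Q\{1+u\le\eta,\ \xi\ge1+c_0\}\ge c_0\eta$ for $0<\eta\le\eta_0$.
\end{lem}

Take $\eta=1/h$. For large $h$, the region $\xi>1$ contributes at least
$c_0^2e^{-1}$ to $h\int(\xi-1)e^{-h(1+u)}\ud Q$. On the other hand,
\eqref{constraint} and \eqref{small} give
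\[
\int_{\{1+u\le\eta,\ \xi<1\}}(1-\xi)\ud Q\le C\eta(1+\eta)\int_0^{\min(1,\eta)}\tau^{-2/3}\ud\tau
\le C\eta^{4/3}(1+\eta).
\]
By \eqref{laplace}, the region $\xi<1$ contributes $O(h^{-1/3})$ as $h\to\infty$.
\end{proof}

For Lemma \ref{lem:gain} it is enough to consider three stars of one species, and
after a change of units their masses are $1$. We start from isosceles solutions, in
which $r=(0,0,z)$ and $\rho$ is horizontal. With $y=|\rho|/2$,
$\Delta=(y^2+z^2)^{1/2}$ and the constant $j=|\ell|/2$, they satisfy
\begin{equation}\label{iso}
\ddot y=\frac{j^2}{y^3}-\frac1{4y^2}-\frac y{\Delta^3},\qquad
\ddot z=-\frac{3z}{\Delta^3},\qquad
E=\dot y^2+\frac{j^2}{y^2}+\frac{\dot z^2}3-\frac1{2y}-\frac2\Delta .
\end{equation}
For $(E,j)$ near $(0,0)$ and $|a|\le0.9$, let $Z_a$ be the state with a fixed
direction of $\rho$, a fixed sense of rotation, and
\[
y=1,\qquad z=0,\qquad\dot y=a,\qquad\dot z=\big(3(E+\tfrac52-a^2-j^2)\big)^{1/2}.
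\]
The time reversal of $Z_a$ is a rotated copy of $Z_{-a}$. Fix $t_1>0$ such that all
these solutions have $\dot z>0$ and no collision on $[0,t_1]$.

In the full phase space, let $\mathcal O$ be the set of states whose future has the
following three properties: body $3$ has no collision, $r\cdot\dot r>0$ for all
$t\ge t_1$, and the motion is hyperbolic-elliptic with bound pair $(1,2)$. By Lemmas
\ref{lem:classical}(i) and \ref{lem:far}(i), $\mathcal O$ is open. Define
\[
\psi=\e_+\ \text{ on }\mathcal O,\qquad\psi=0\ \text{ elsewhere}.
\]

\begin{lem}\label{lem:iso}
There are $E<0$ and $j>0$ with the following properties.

(i) $Z_a\in\mathcal O$ for $0\le a\le0.9$.

(ii) For each $|a|\le0.9$, the function $y$ stays between two positive constants.
Either $z\dot z<0$ at some time $t>t_1$, or $\dot z>0$ on $[0,\infty)$ and
$z\to\infty$.

(iii) For $a=-0.9$ the first alternative holds.
\end{lem}

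\begin{proof}
We first take $E=j=0$, with $y$ bouncing at binary collisions. Then
\begin{equation}\label{xdot}
x=\frac1{2y}-\dot y^2,\qquad\dot x=\frac{2y\dot y}{\Delta^3},\qquad \dot z^2=3x+\frac6\Delta .
\end{equation}
Write $y=b\cos\theta$ and $z=\sqrt3\,b\sin\theta$, and put $v=b^{1/2}\dot b$.
Equations \eqref{iso} give
\begin{equation}\label{mcgehee}
v^2+b^3\dot\theta^2=U(\theta):=\frac1{2\cos\theta}+\frac2{\sqrt{1+2\sin^2\theta}},\qquad
\dot v=\tfrac12\sqrt{U-v^2}\;|\dot\theta| .
\end{equation}
Initially $\theta=0$, $\dot\theta>0$ and $v=a$. The function $U$ decreases on
$[0,\frac\pi4]$ from $\frac52$ to $3/\sqrt2>1.45^2$, and increases on
$[\frac\pi4,\frac\pi2)$. Hence $b^{3/2}|\dot\theta|$ is bounded below, and
$|\mathrm d\log b/\mathrm d\theta|$ is bounded, as long as $|v|\le1.45$. Under this
condition $\theta$ turns only at binary collisions, and it covers any given angle
in finite time without a triple collision.

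\emph{The case $0\le a\le0.9$.} Here $v\ge0$, so $b$ is nondecreasing. For
$\theta\le\frac\pi4$ and $v\ge0.9$ we have $\mathrm dv/\mathrm d\theta\le0.65$.
Since $0.9+0.65\frac\pi4<1.45$, the solution reaches $\theta=\frac\pi4$ with
$\dot\theta>0$, and $\dot z>0$ up to that time. At that time $g=z-\sqrt3y$
vanishes and $\dot g>0$. Moreover
\[
\ddot g=\frac{\sqrt3}{4y^2}-\frac{3z-\sqrt3y}{\Delta^3}\ge0\qquad\text{when }g\ge0,
\]
because $(3s-\sqrt3)(1+s^2)^{-3/2}$ equals $\sqrt3/4$ at $s=\sqrt3$ and decreases
afterwards. From then on, as long as $\dot y\ge0$, the velocity
$\dot z\ge\dot g$ is bounded below by a positive constant.

If $\dot y$ stayed positive forever, \eqref{xdot} would give $\liminf x>0$. Then
$y$ would be bounded and $\ddot y\le-c$, which is impossible. So there is a first
time $t_*\ge0$ with $\dot y=0$, and $\dot z>0$ on $[0,t_*]$.

After $t_*$, the function $y$ falls from $y_*=y(t_*)$ to $0$. Since $b\ge y_*$, we
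have $\Delta^2\ge3y_*^2-2y^2$. Throughout this fall, \eqref{xdot} gives
\[
x\ge\frac1{2y_*}-\int_0^{y_*}\frac{2y\ud y}{(3y_*^2-2y^2)^{3/2}}
=\Big(\frac1{\sqrt3}-\frac12\Big)\frac1{y_*}=:x_0>0 .
\]
In particular $\dot z$ stays positive. Between two later collisions, $x$ increases
while $y$ rises and decreases while $y$ falls. As long as $z$ increases, the loss
over any range of $y$ is at most the preceding gain over the same range, because
$\Delta$ is larger. Hence the inequalities $x\ge x_0$ and
$\dot z\ge\sqrt{3x_0}$ persist for all later times. Since $\ddot z<0$, the velocity
$\dot z$ has a positive limit, and so do $x$ and $\e$. Thus $Z_a\in\mathcal O$.

\emph{The case $a=-0.9$.} We have
$\int_0^{\pi/4}\sqrt U\ud\theta\le\frac\pi4\sqrt{5/2}<1.25$. For
$s=\frac\pi2-\theta\in(0,\frac\pi4]$ we have
$U\le\frac{\pi}{4\sqrt2\,s}+\sqrt2$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_{\pi/4}^{\pi/2}\sqrt U\ud\theta\Big)^2\le
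\int_0^{\pi/4}s^{-1/2}\ud s\int_0^{\pi/4}s^{1/2}\Big(\frac{\pi}{4\sqrt2\,s}+\sqrt2\Big)\ud s
=\frac{10\sqrt2}3\Big(\frac\pi4\Big)^2<1.71^2 .
\]
While $\theta$ goes from $0$ to $\frac\pi2$ and back to $\frac\pi4$,
\eqref{mcgehee} therefore gives
\[
-0.9\le v\le-0.9+\tfrac12(1.25+2\cdot1.71)<1.45 .
\]
So the solution completes this journey and crosses $\theta=\frac\pi4$ with
$\dot\theta<0$. It then enters the open set
\[
\mathcal T=\{0<z<\sqrt3\,y,\ \ \Lambda:=y\dot z-z\dot y<0\}.
\]

\emph{Choice of $E$ and $j$.} By openness, compactness and Lemma
\ref{lem:classical}(i), we can fix small $E<0$ and $j>0$ such that (i) holds and
the solution from $Z_{-0.9}$ still enters $\mathcal T$. The energy relation gives
$|E|+j^2/y^2\le5/(2y)$, which bounds $y$ from both sides. If $\dot z$ has a zero,
then $z>0$ and $\ddot z<0$ at the first one, and $z\dot z<0$ just afterwards.
Otherwise $z$ increases, and it is unbounded because a finite limit would give
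$\ddot z\le-c$ for large $t$. This proves (ii).

In $\mathcal T$ we have $\Delta<2y$, and so
\[
\dot\Lambda=2yz\big((2y)^{-3}-\Delta^{-3}\big)-j^2zy^{-3}<0,\qquad
\frac{\mathrm d}{\mathrm dt}\frac zy=\frac\Lambda{y^2}<0 .
\]
A solution therefore stays in $\mathcal T$ as long as $z>0$. Since $y$ is bounded,
this excludes the second alternative for $a=-0.9$.
\end{proof}

We fix these values of $E$ and $j$ in the definition of $Z_a$. The next lemma
controls $\psi$ up to the threshold of escape. It is in the spirit of McGehee's
regularity theorem for parabolic orbits \cite{McG73}.

\begin{lem}\label{lem:lip}
For each $|a|\le0.9$, the function $\psi$ is Lipschitz in a neighbourhood of $Z_a$
in the full phase space.
\end{lem}

\begin{proof}
In the first alternative of Lemma \ref{lem:iso}(ii), $\psi$ vanishes near $Z_a$. In
the second, let $R$ be large and take $T>t_1$ with $z(T)>R$. Let $B$ be a small
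ball around $Z_a$. For initial states in $B$, the flow on $[0,T]$ is smooth,
$r\cdot\dot r>0$ on $[t_1,T]$, and $|r(T)|>R$. Also $E,J,\ell(T),\e(T)$ are close
to their values for $Z_a$. The constants $c,C$ below do not depend on $R$.

Consider a solution from $B\cap\mathcal O$, for $t\ge T$. We have $x_+>|E|$ and
$x\ge|E|-k/|r|-|W|$. Arguing backwards from $t=\infty$ with \eqref{W}, we get
$x\ge|E|/2$. So $\rho$, $\ell$ and $L=J-\ell$ are bounded. The radial velocity
$\sigma=\mathrm d|r|/\mathrm dt>0$ satisfies
\[
\tfrac\nu2\sigma^2=\e+\frac k{|r|}-\frac{|L|^2}{2\nu|r|^2}.
\]
If $\e\ge-k/(2|r|)$ on $[t,\infty)$, then $|\dot r|\le2\sigma$ there, and
\eqref{jacobi} gives $|\e(t)-\e_+|\le C|r(t)|^{-3}$. For large $R$ this improves
the hypothesis, so it holds on all of $[T,\infty)$. Consequently $\e$, $x$ and
$\dot r$ are bounded, and
\begin{equation}\label{radial}
\tfrac\nu2\sigma^2\ge\e_++0.9\,k/|r| .
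\end{equation}
Translate time so that $T=(\nu R^3/4k)^{1/2}$. Then \eqref{radial} gives
$|r|^3\ge4kt^2/\nu$. Since $|\dot\ell|\le C|r|^{-3}$, we get $|\ell|\ge j$ if $R$
is large. Thus $w=(\rho,p)$ stays in a fixed compact set
$\mathcal K=\{c\le x\le C,\ |\ell|\ge j\}$.

These estimates pass to limits of initial states. If states in $B\cap\mathcal O$
converge in $B$ and their values of $\psi$ stay away from $0$, then \eqref{radial}
and Lemma \ref{lem:far}(i) show that the limit lies in $\mathcal O$. Hence $\psi$
is continuous on $B$. It remains to prove a uniform local Lipschitz bound on the
open set $B\cap\mathcal O$.

Near $\mathcal K$ the Kepler vector field is $n(x)Y$, where $n$ is the orbital
frequency and $Y$ generates a smooth circle action. We measure tangent vectors in a
metric invariant under this action, so that the flow of $Y$ does not change their
length. Let $\delta$ denote the derivative with respect to the initial state in a
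unit direction. We linearize \eqref{jacobi} and use
$\delta x=\delta\e+\delta W-\delta E$, together with \eqref{W} and
$2k/(\nu|r|^3)\le1/(2t^2)$. For large $R$ this gives
\begin{align*}
|\delta\ddot r|&\le\tfrac23t^{-2}|\delta r|+Ct^{-8/3}|\delta w|,\\
\tfrac{\mathrm d}{\mathrm dt}|\delta w|&\le C\big(|\delta\e|+|\delta E|+t^{-2}|\delta w|+t^{-8/3}|\delta r|\big),\\
|\delta\dot\e|&\le C\big(t^{-8/3}|\delta\dot r|+t^{-10/3}|\delta r|+t^{-8/3}|\delta w|\big).
\end{align*}
Let $K$ bound all the variations at time $T$, uniformly on $B$. On a finite
interval $[T,T']$ put
\[
A_1=\sup|\delta\e|,\qquad A_2=\sup t^{-1}|\delta w|,\qquad A_3=\sup t^{-1/2}|\delta\dot r| .
\]
Then $|\delta r|\le K+\frac23A_3t^{3/2}$. Integrating the three inequalities yields
\begin{align*}
A_3&\le CK+\tfrac89A_3+CT^{-2/3}A_2,\\
A_2&\le C(K+A_1)+CT^{-2/3}(A_2+A_3),\\
A_1&\le CK+CT^{-2/3}(A_2+A_3).
\end{align*}
If $R$, and hence $T$, is large enough, it follows that $A_1\le CK$ independently
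of $T'$. So $\e_+=\lim\e(t)$ is locally $CK$-Lipschitz on $B\cap\mathcal O$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Take a thin tube $\mathcal U$ around the smooth arc $\{Z_a:-0.9\le a\le0\}$, with
coordinates $(a,\zeta)$, where $\zeta$ ranges over a small ball in $\R^{11}$. Recall
that the time reversal of $Z_a$ is a copy of $Z_{-a}$. By Lemmas \ref{lem:iso} and
\ref{lem:lip} and compactness, there are $c_1,K>0$ such that:
\begin{itemize}
\item $\psi$ is $K$-Lipschitz in $a$, vanishes at $a=-0.9$, and is at least $c_1$
at $a=0$;
\item every state in $\mathcal U$ has $-C\le E\le-c_1$, its time reversal lies in
$\mathcal O$, and its solution has $\e_-\ge c_1$.
\end{itemize}
Let $0<\eta<c_1/2$. For each $\zeta$, the set $\{a:0<\psi<\eta\}$ is mapped by
$\psi$ onto $(0,\eta)$, so it has length at least $\eta/K$. Therefore
$\mathcal U_\eta=\mathcal U\cap\{0<\psi<\eta\}$ satisfies
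$\lambda(\mathcal U_\eta)\ge c\eta$.

For a solution starting in $\mathcal U_\eta$, the distance $|r|$ increases with
$|t|$ for $|t|\ge t_1$. Since $r=0$ on the arc and the tube is thin, the solution
spends a time at most $2t_1$ in $\mathcal U$. By \eqref{flux}, the encounters that
meet $\mathcal U_\eta$ have $M$-measure at least $c\eta$, and by (R) so do their
time reversals. The reversed encounters satisfy
\[
\e_-<\eta,\qquad c_1\le x_-\le C,\qquad x_+-x_-=\e_+-\e_-\ge c_1/2 .
\]
Hence $M\{x_-\ge c_1,\ 1+u\le\eta/c_1,\ \xi\ge1+c\}\ge c\eta$. The lemma follows
from the product structure in Theorem \ref{thm:rate}.
\end{proof}

\section{Existence and uniqueness of the watershed}

\begin{thm}[Heggie's law]\label{thm:main}
Under Assumption \ref{assum},
\begin{equation}\label{mono}
\frac{\mathrm d}{\mathrm dx}\Big(x^{-5/2}e^{\beta x}D(x)\Big)>0\qquad\text{for all }x>0 .
\end{equation}
There is $h_*\in(\frac12,\infty)$ such that $D(x)<0$ for $\beta x<h_*$ and
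$D(x)>0$ for $\beta x>h_*$, and the zero at $\beta x=h_*$ is simple. The number
$h_*$ depends only on the ratios of the masses and of the number densities.
\end{thm}

\begin{proof}
By \eqref{formula},
\[
x^{-5/2}e^{\beta x}D(x)=\kappa\beta^3h^{-3/2}G(h),\qquad G(h):=\int(\xi-1)e^{-hu}\ud Q .
\]
Time reversal sends $(x_-,u,\xi)$ to $(\xi x_-,u/\xi,1/\xi)$. Apply (R) to the
function $\mathbf 1_{\{x_-\ge1\}}f(u,\xi)$, with $f\ge0$. Since
$\int_{1/\xi}^\infty x^{-5/2}\ud x=\frac23\xi^{3/2}$, we obtain the detailed balance
relation
\begin{equation}\label{balance}
\int_{\{\xi>0\}}f(u,\xi)\ud Q=\int_{\{\xi>0\}}f(u/\xi,1/\xi)\,\xi^{3/2}\ud Q .
\end{equation}
We use it to transfer the region $0<\xi<1$ to the region $\xi>1$:
\begin{equation}\label{paired}
G(h)=\int_{\{\xi>1\}}(\xi-1)\Big(e^{-hu}-\xi^{1/2}e^{-hu/\xi}\Big)\ud Q-\int_{\{\xi=0\}}e^{-hu}\ud Q .
\end{equation}
Each of the three terms is a Laplace transform that converges absolutely for every
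$h>0$, so we may differentiate under the integrals.

Differentiating $s^{1/2}e^{-hu/s}$ with respect to $s$ gives
\begin{equation}\label{kernel}
e^{-hu}-\xi^{1/2}e^{-hu/\xi}=-\int_1^\xi s^{-1/2}\big(w+\tfrac12\big)e^{-w}\ud s,\qquad w=\frac{hu}s .
\end{equation}
On functions of $w$ we have $h\partial_h=w\partial_w$, and
\[
\Big(w\partial_w-\frac32\Big)\Big[-\big(w+\tfrac12\big)e^{-w}\Big]
=\Big[\big(w+\tfrac12\big)^2+\tfrac12\Big]e^{-w}.
\]
It follows that
\begin{multline*}
hG'(h)-\frac32G(h)
=\int_{\{\xi>1\}}(\xi-1)\int_1^\xi s^{-1/2}\Big[\big(w+\tfrac12\big)^2+\tfrac12\Big]e^{-w}\ud s\ud Q\\
+\int_{\{\xi=0\}}\Big(hu+\frac32\Big)e^{-hu}\ud Q .
\end{multline*}
The second term is nonnegative by \eqref{constraint}. The first is positive,
because $Q\{\xi>1\}>0$ by Lemma \ref{lem:gain}. This proves \eqref{mono}.

Now let $h\le\frac12$. Since $u>-1$ and $s\ge1$, we have $w>-\frac12$. Then
\eqref{kernel} is negative, and \eqref{paired} gives $G(h)<0$. For large $h$ we have
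$G(h)>0$ by Theorem \ref{thm:hard}. Together with \eqref{mono}, this shows that $G$
has exactly one zero $h_*$, that it is simple, and that $h_*>\frac12$.

Finally, $Q$ does not depend on $\beta$. Multiplying all the densities by a common
factor multiplies $Q$ by a constant. So does multiplying all the masses by a common
factor, since this amounts to a change of the unit of time in \eqref{newton}.
Neither operation changes $h_*$.
\end{proof}

The same conclusion holds when hardness is measured by other powers of the binding
energy.

\begin{cor}
Let $0<\alpha<\frac32$, and define $D_\alpha$ by \eqref{defD} with
$x_+^\alpha-x_-^\alpha$ in place of $x_+-x_-$. Then $x^{-5/2}e^{\beta x}D_\alpha(x)$
is strictly increasing, and $D_\alpha$ changes sign exactly once, at a point with
$\beta x>\frac32-\alpha$.
\end{cor}

\begin{proof}
We have $D_\alpha=\kappa\beta^{3/2}x^\alpha e^{-h}G_\alpha(h)$, where
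$G_\alpha=\int(\xi^\alpha-1)e^{-hu}\ud Q$. Since $|\xi^\alpha-1|\le C|\xi-1|$ on
$[0,2]$ and $\alpha<\frac32$, the integral converges by \eqref{small} and
\eqref{large}. The proof of Theorem \ref{thm:hard} shows that $G_\alpha>0$ for
large $h$. Put $a=\frac32-\alpha$. By \eqref{balance},
\[
G_\alpha(h)=-\int_{\{\xi>1\}}(\xi^\alpha-1)\int_1^\xi s^{a-1}(w+a)e^{-w}\ud s\ud Q-\int_{\{\xi=0\}}e^{-hu}\ud Q ,
\]
which is negative for $h\le a$. The identity
\[
(w\partial_w-1-a)\big[-(w+a)e^{-w}\big]=\big[(w+a)^2+a\big]e^{-w}
\]
shows as before that $h^{-1-a}G_\alpha(h)$ is strictly increasing. This function is
a positive multiple of $x^{-5/2}e^{\beta x}D_\alpha(x)$.
\end{proof}

\begin{rmk}
We have not determined the numerical value of $h_*$, nor shown that $D(x)$ converges
as $x\to\infty$. The relation \eqref{balance} uses the thermal distribution of
eccentricities and, for unequal masses, the equilibrium proportions of the types of
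binaries. We make no claim about uniqueness of the watershed at a prescribed
eccentricity, or for one prescribed triple of unequal masses.
\end{rmk}

\end{document}
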